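\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\K{\mathbb{K}}
\def\Sig{\Sigma_2^p}

\begin{document}

\title{Complexity of minimal realization in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of writing a given sequence as $s_t=cA^tb$ over the
max-plus semiring, with a matrix $A$ of least possible size. We show that its
decision version is $\Sig$-complete. The best bounds known before were
coNP-hardness and a triple exponential algorithm. For the upper bound we use
CSR expansions to prove that there is always a minimal realization of
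polynomial bit size. The lower bound holds even for Boolean sequences which
are eventually constant and are listed term by term. Hence finding a smallest
nondeterministic automaton for a one-letter language is $\Sig$-complete, even
if the language is given by a deterministic automaton. We also show that the
minimal dimension is hard to approximate within a fixed power of the input
length, and that minimal partial realization is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{max-plus semiring} $\R_{\max}$ is the set $\R\cup\{-\infty\}$ in
which $\max$ serves as addition and $+$ serves as multiplication. Matrices
over it are multiplied by the rule $(AB)_{ij}=\max_k(a_{ik}+b_{kj})$, and all
matrix powers below refer to this product. We shall use the subsemirings
$\Q_{\max}$ and $\Z_{\max}$, whose finite elements are the rationals and the
integers, and the \emph{Boolean semiring} $\B=\{-\infty,0\}$.

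A \emph{realization} of a sequence $s=(s_t)_{t\geq0}$ is a triple $(c,A,b)$,
consisting of a row vector, an $N\times N$ matrix and a column vector, such
that
\[
s_t=cA^tb\qquad\text{for all }t\geq0.
\]
The number $N$ is its \emph{dimension}. The \emph{minimal realization problem}
asks for a realization of least dimension. In other words, one looks for the
smallest max-plus linear system with a prescribed impulse response.

Over a field, the least dimension is the rank of the Hankel matrix
$(s_{i+j})$. The max-plus problem goes back to Cohen, Moller, Quadrat and Viot
\cite{CMQV}, see also \cite{BCOQ}, and Olsder and De Schutter \cite{OD}
included it among the open problems of mathematical systems theory. Gaubert,
Butkovi\v{c} and Cuninghame-Green \cite{GBC} solved it in polynomial time for
convex sequences. De Schutter and De Moor \cite{DD} reduced the \emph{partial}
problem, where only finitely many terms are prescribed, to an extended linear
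complementarity problem.

For a general sequence, given by one of its realizations, Blondel and Portier
\cite{BP} deduced coNP-hardness from a construction of Stockmeyer and Meyer
\cite{SM}. Blondel, Gaubert and Portier \cite{BGP} proved decidability, by
showing that the realizations of a given dimension form a computable finite
union of polyhedra. Their algorithm is triple exponential, and they asked for
a less expensive one. Recently Almagor et al.\ \cite{AJ} showed that the
related problems of determinization and of minimizing the number of registers
are coNP-complete for one-letter tropical automata.

A Boolean realization is a nondeterministic finite automaton (NFA) over one
letter. Jiang, McDowell and Ravikumar \cite{JMR} studied how hard it is to
find a smallest one when the language is given explicitly, by a deterministic
automaton (DFA). For purely periodic languages they showed that the problem is
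in NP, and that it is not in P unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. Myers and Urbat \cite{MU}
extended the NP bound to all one-letter languages, but for a restricted class
of NFA. For unrestricted NFA, Gruber and Holzer \cite{GH} noted the upper
bound $\Sig$ and gave an $O(\sqrt n)$-approximation algorithm. To our
knowledge, even NP-hardness was open for DFA input.

The aim of this paper is to determine the complexity of these problems. Our
starting point is the \emph{CSR expansion} of Sergeev and Schneider \cite{SS},
which develops a result of Nachtigall \cite{Na}. It sorts long walks by the
best cycle that they meet, and expresses $A^t$ through a few periodic terms
after a quadratic threshold. This threshold does not depend on the entries of
$A$, so the expansion can be applied to a realization that is still unknown.
That gives the upper bound. The lower bound exploits the long interval before
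the threshold, where the periodic terms need not yet be visible.

Section~\ref{s:prel} contains preliminaries. In Section~\ref{s:csr} we recall
the CSR expansion in the scalar form that we need. In Section~\ref{s:small} we
use it to bound the entries of a minimal realization, see
Theorem~\ref{t:small}. In Section~\ref{s:delay} we encode a system of
congruences by a set of integers with a short finite complement, and in
Section~\ref{s:prog} we show that every small realization of this set has to
respect the system, see Theorem~\ref{t:gap}. Section~\ref{s:comp} gives the
main result, Theorem~\ref{t:main}, according to which minimal realization is
$\Sig$-complete over $\Q_{\max}$, $\Z_{\max}$ and $\B$, for both kinds of
input. It also treats automata (Corollary~\ref{c:nfa}), approximation
(Corollary~\ref{c:approx}) and partial realization (Theorem~\ref{t:partial}).
Section~\ref{s:ex} contains small examples.

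\section{Preliminaries}\label{s:prel}

In this section we fix the terminology of walks, quote a fact on linear
inequalities, and compare Boolean realizations with weighted ones. We write
$\N=\{0,1,2,\dots\}$. All intervals are intervals of integers.

The \emph{digraph} of $(c,A,b)$ has nodes $1,\dots,N$ and an edge $(i,j)$ of
weight $a_{ij}$ whenever $a_{ij}$ is finite. A node $i$ is \emph{initial} if
$c_i$ is finite and \emph{final} if $b_i$ is finite. The length $|R|$ of a
walk $R$ is its number of edges. A \emph{run} is a walk $R=(i_0,\dots,i_t)$
from an initial node to a final node, and its weight is
\[
w(R)=c_{i_0}+a_{i_0i_1}+\dots+a_{i_{t-1}i_t}+b_{i_t}.
\]
Thus $cA^tb$ is the greatest weight of a run of length $t$, where
$\max\emptyset=-\infty$.

A \emph{cycle} $Z$ is a closed walk of positive length with no other
repetition of nodes. Its weight $w(Z)$ is the sum of its edge weights, and its
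\emph{mean} is $w(Z)/|Z|$. A strongly connected component is \emph{nontrivial}
if it contains a cycle. Its \emph{cyclicity} is then the g.c.d.\ of the
lengths of its cycles, and does not exceed its number of nodes.

A Boolean realization \emph{accepts} the set of lengths of its runs. For
$L\subseteq\N$, let $\dim L$ be the least dimension of a Boolean realization
accepting $L$, or $\infty$ if there is none. Taking disjoint unions of
digraphs gives $\dim(L\cup L')\leq\dim L+\dim L'$.

Numbers are written in binary. A problem is in $\Sig$ if its positive
instances $x$ are described by a condition $\exists y\,\forall z\ V(x,y,z)$,
where $y,z$ have polynomial length and $V$ is decidable in polynomial time.
Completeness refers to polynomial-time many-one reductions.

\begin{proposition}[{Schrijver \cite[Sections 10.2 and 17.1]{Sch}}]
\label{p:lp}
Consider a finite system of non-strict linear inequalities in $d$ unknowns,
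whose coefficients and right-hand sides are integers of absolute value at most
$M$. If it has a real (respectively, integer) solution, then it has a rational
(respectively, integer) solution whose bit size is bounded by a polynomial in
$d$ and $\log M$. The bound does not depend on the number of inequalities.
\end{proposition}

The next proposition shows that weights do not help to realize the indicator
sequence of a set.

\begin{proposition}\label{p:bool}
Let $L\subseteq\N$.
\begin{itemize}
\item[1.] If $s$ has a realization of dimension $N$ over $\R_{\max}$ and
$L=\{t\colon s_t\neq-\infty\}$, then $\dim L\leq N$.
\item[2.] Let $L$ be infinite, and let $s_t=0$ for $t\in L$ and $s_t=-1$
otherwise. Then the least dimension of a realization of $s$ equals $\dim L$,
over each of $\R_{\max}$, $\Q_{\max}$ and $\Z_{\max}$.
\end{itemize}
\end{proposition}

\begin{proof}
1.: Replace every finite entry by $0$.

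2.: In a Boolean realization accepting $L$, replace every $-\infty$ by $-1$.
The old runs have weight $0$ and the new runs have weight at most $-1$. As $L$
is infinite, for every $t$ some old run has a prefix of length $t$. This
prefix is now a run of weight at least $-1$, so we have realized $s$.

Conversely, let $(c,A,b)$ realize $s$, and delete the nodes that lie on no
run. Put $\varphi_i=\sup_t(A^tb)_i$. This is finite, since $i$ lies on a run
and no run has positive weight. Replace the entries by
\[
c_i+\varphi_i,\qquad a_{ij}+\varphi_j-\varphi_i,\qquad b_i-\varphi_i.
\]
The weights of runs are unchanged, and all new entries are nonpositive. Hence
a run has weight $0$ exactly when all its entries are $0$. Replacing the
negative entries by $-\infty$ gives a Boolean realization accepting $L$.
\end{proof}

\section{CSR expansion of a sequence}\label{s:csr}

In this section we recall how the sequence $cA^tb$ splits into periodic terms.
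Theorem~\ref{t:csr} is the scalar form of \cite[Theorems 4.1 and 4.2]{SS}. A
closely related statement, which extends the normal form of Chrobak \cite{Ch},
is proved in \cite{AJ}. We claim no novelty here, and include the short proofs
in order to fix the constants.

Let $(c,A,b)$ be a realization of $s$ of dimension at most $n$. Choose a cycle
$Z_1$ of greatest mean and delete its nodes. Choose a cycle $Z_2$ of greatest
mean in what remains, and continue until no cycle is left. Let $\lambda_\mu$
be the mean of $Z_\mu$. Following \cite{SS}, call a run \emph{$\mu$-heavy} if
it meets $Z_\mu$ and avoids $Z_1,\dots,Z_{\mu-1}$. Let $f_\mu(t)$ be the
greatest weight of a $\mu$-heavy run of length $t$. For large $t$, this is the
$\mu$th CSR term of $A^t$ multiplied by $c$ and $b$. Put $\gamma=n!$.

\begin{theorem}[CSR expansion]\label{t:csr}
For $t\geq2n^2$ we have $f_\mu(t+|Z_\mu|)=f_\mu(t)+|Z_\mu|\lambda_\mu$, and
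\begin{equation}\label{e:csr}
s_{t+j\gamma}=\max_\mu\bigl(f_\mu(t)+j\gamma\lambda_\mu\bigr)
\qquad\text{for all }j\in\N.
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell=|Z_\mu|$. Inserting $Z_\mu$ into a $\mu$-heavy run shows that
$f_\mu(t+\ell)\geq f_\mu(t)+\ell\lambda_\mu$. Now take a $\mu$-heavy run of
length $t+\ell$ and cut it at a node of $Z_\mu$. One part has length at least
$n\ell$, and two of its nodes at positions $0,\ell,\dots,n\ell$ coincide. They
bound a closed walk of length $k\ell$, where $k\geq1$. This walk avoids
$Z_1,\dots,Z_{\mu-1}$, so its weight is at most $k\ell\lambda_\mu$. Deleting
it and inserting $k-1$ copies of $Z_\mu$ at the cut gives the reverse
inequality.

A run of length at least $n$ contains a cycle, so it is $\mu$-heavy for some
$\mu$. Since every $|Z_\mu|$ divides $\gamma$, we obtain \eqref{e:csr}.
\end{proof}

For $t\geq2n^2$ with $s_t$ finite, denote by $\rho(t)$ the greatest
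$\lambda_\mu$ such that $f_\mu(t)$ is finite.

\begin{corollary}\label{c:ult}
Let the finite entries of $(c,A,b)$ be integers of absolute value at most
$\Delta$, where $\Delta\geq1$, and let $t\geq\tau:=12n^4\Delta$. If
$s_t=-\infty$, then $s_{t+j\gamma}=-\infty$ for all $j\in\N$. Otherwise
\[
s_{t+j\gamma}=s_t+j\gamma\rho(t)\qquad\text{for all }j\in\N.
\]
\end{corollary}

\begin{proof}
By periodicity, $f_\mu(t)-t\lambda_\mu=f_\mu(t')-t'\lambda_\mu$ for some
$t'<3n^2$. If this number is finite, its absolute value is at most
$(2t'+2)\Delta\leq6n^2\Delta$. Distinct cycle means differ by at least
$1/n^2$. Hence, for $t\geq\tau$, a finite maximum $\max_\mu f_\mu(t)$ is
attained by a term with $\lambda_\mu=\rho(t)$. Both claims now follow from
\eqref{e:csr}.
\end{proof}

\begin{corollary}\label{c:eq}
Deciding whether two realizations over $\Q_{\max}$ give the same sequence is
in coNP.
\end{corollary}

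\begin{proof}
Multiply all finite entries by a common denominator, and choose $n$ and
$\Delta$ valid for both realizations. By Corollary~\ref{c:ult}, each sequence
is determined by its terms with $t<\tau+2\gamma$. So if they differ, they
differ at an index of polynomial bit size. The two terms with this index can
be computed in polynomial time by repeated squaring.
\end{proof}

\section{Small realizations}\label{s:small}

In this section we bound the entries of a realization of prescribed dimension.
The difficulty is that no initial segment of $s$, of length depending only on
$s$ and the dimension, suffices to test an unknown realization; see Example~1
in Section~\ref{s:ex}. We supplement such a segment by inequalities on cycle
means. The comparison of a convex sequence with a line is also a step in
\cite{BGP}. Here \eqref{e:csr} lets us make it early enough to control the
size of all coefficients.

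\begin{theorem}[Small realizations]\label{t:small}
Let $s$ be given by a realization of dimension $n$ over $\Q_{\max}$, and let
$N\leq n$. If $s$ has a realization of dimension $N$ over $\R_{\max}$, then it
has one over $\Q_{\max}$ whose bit size is polynomial in that of the given
realization. The same holds with $\Z_{\max}$ in place of both $\Q_{\max}$ and
$\R_{\max}$.
\end{theorem}

\begin{proof}
In the rational case we first clear denominators, which multiplies $s$ and all
its realizations by the same positive integer. So let the given entries be
integers, and take $\Delta$, $\gamma$, $\tau$ and $\rho$ from
Section~\ref{s:csr}.

Fix a realization of $s$ of dimension $N$, and collect its finite entries in a
vector $\theta^*\in\R^d$, where $d\leq N^2+2N$. Any $\theta\in\R^d$ defines a
triple with the same runs and cycles. Their weights $w_\theta(\cdot)$ are
linear forms in $\theta$. For each $t$ with $s_t$ finite, choose a run $R_t$
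of length $t$ such that $w_{\theta^*}(R_t)=s_t$. Consider the finite system
\begin{align}
w_\theta(R)&\leq s_{|R|}
 &&\text{for all runs $R$ with $|R|<\tau+2\gamma$},\label{e:s1}\\
w_\theta(R_t)&=s_t
 &&\text{for all $t<\tau+2\gamma$ with $s_t$ finite},\label{e:s2}\\
w_\theta(Z)&\leq|Z|\rho(t)
 &&\text{for $\tau\leq t<\tau+\gamma$ and $Z\in\mathcal Z_t$},\label{e:s3}
\end{align}
where $\mathcal Z_t$ is the set of cycles that meet some run of length $t$.

Clearly $\theta^*$ satisfies \eqref{e:s1} and \eqref{e:s2}. Let $t$ and $Z$ be
as in \eqref{e:s3}, and let $R$ be a run of length $t$ that meets $Z$.
Inserting $j\gamma/|Z|$ copies of $Z$ into $R$ and using
Corollary~\ref{c:ult}, we get
\[
w_{\theta^*}(R)+j\gamma\,w_{\theta^*}(Z)/|Z|\leq s_t+j\gamma\rho(t).
\]
Letting $j\to\infty$ shows that $\theta^*$ satisfies \eqref{e:s3}.

Next we show that the sequence $s'$ defined by any solution $\theta$ equals
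$s$. The two sequences are finite at the same indices, and by \eqref{e:s1} and
\eqref{e:s2} they agree below $\tau+2\gamma$. Fix $t\in[\tau,\tau+\gamma)$
with $s_t$ finite. Apply Theorem~\ref{t:csr} to the triple defined by
$\theta$, and mark its data by primes. This gives
\[
F(j):=s'_{t+j\gamma}-j\gamma\rho(t)
=\max_\mu\bigl(f'_\mu(t)+j\gamma(\lambda'_\mu-\rho(t))\bigr),
\]
so $F$ is convex. If $f'_\mu(t)$ is finite, then $Z'_\mu\in\mathcal Z_t$, and
$\lambda'_\mu\leq\rho(t)$ by \eqref{e:s3}. Hence $F$ is nonincreasing. Since
$F(0)=F(1)=s_t$, it is constant. Thus $s'_{t+j\gamma}=s_{t+j\gamma}$ for all
$j$, and $s'=s$.

Finally, multiply each inequality \eqref{e:s3} by the denominator of
$\rho(t)$, which is at most $n$. All coefficients and right-hand sides are
then integers of absolute value at most $(\tau+2\gamma+1)\Delta$. The
logarithm of this number is polynomial in $n$ and $\log\Delta$, so
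Proposition~\ref{p:lp} gives the required solution.
\end{proof}

\section{Delayed congruences}\label{s:delay}

In this section we construct the sets used for the lower bounds. We are given
some \emph{mandatory} and some \emph{optional} residue classes, and we want to
cover all large integers using few optional classes. The set $L$ that encodes
this task will contain every integer from a polynomial threshold $T$ onwards.
Below $T$ it must have many gaps, or it would have a trivial small
realization. So we thin out the mandatory classes below $T$. Also, $L$ must
not reveal which optional classes are chosen. So we hide their elements below
$T$ inside other periodic sets, called masks.

Put $h=70$. Let $u\geq u_0$ be an integer, where the absolute constant $u_0$
is large enough for all estimates below. By the prime number theorem, we can
choose distinct primes $p_1,\dots,p_h$ in $[u,2u]$, which we call
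\emph{small}. Also, $[u^3,2u^3)$ contains at least $u^2$ primes. Cut this
interval into $u$ parts of length $u^2$, and select $\lfloor u/2\rfloor$
primes from a single part. We call the selected primes \emph{large}. The ratio
of any two of them is at most $1+1/u$.

The data of the construction are as follows.
\begin{itemize}
\item[(a)] An integer $r$ with $1\leq r\leq u/(100h)$, and distinct large
primes $\pi_{jl}$ for $1\leq j\leq r$ and $1\leq l\leq h$. The
\emph{optional classes} are $O_j=P_j\Z$, where $P_j=\pi_{j1}\cdots\pi_{jh}$.
\item[(b)] The \emph{mandatory classes} $D_1,\dots,D_k\subseteq\Z$, where
$k\leq u^{11}$. Each $D_i$ is a residue class whose modulus $m_i$ is a product
of one, two or three distinct large primes. In particular $m_i\leq u^{10}$.
\end{itemize}
Put $P=\min_jP_j$ and $T=u^{67}P$. Then
\begin{equation}\label{e:P}
u^{3h}\leq P\leq(2u^3)^h,\qquad P\leq P_j\leq(1+2h/u)P\leq2P.
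\end{equation}

We first define the masks. The optional classes have at most
$ru^{67}<p_1\cdots p_h$ elements in $[0,T)$. Let $\xi$ be the least element of
$\N$ that is congruent to none of them modulo $p_1\cdots p_h$. Define
\[
G_{jl}=(P_j/\pi_{jl})\Z,\qquad
H_{jl}=\{t\in G_{jl}\colon t\not\equiv\xi\ (\mathrm{mod}\ p_l)\},
\]
and let $H$ be the union of the \emph{masks} $H_{jl}$. As
$O_j\subseteq G_{jl}$ for every $l$, we have
\begin{equation}\label{e:mask}
O_j\cap[0,T)\subseteq H,\qquad H\cap(\xi+p_1\cdots p_h\Z)=\emptyset.
\end{equation}
Note that $P$, $T$, $\xi$ and $H$ do not depend on the data (b).

We now thin out the mandatory classes. Put
\[
\sigma=u^3\lceil\sqrt P\,\rceil,\qquad q=u^{25}\sigma.
\]
Since $m_i\leq\sigma$, we can choose
$a_i\in D_i\cap[2i\sigma,(2i+1)\sigma)$, and then $a_i<q$. Define the
\emph{delayed classes}
\[
W_i=\{a_i+m_i(\alpha q+\beta(q+1))\colon\alpha,\beta\in\N\}.
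\]
Every integer from $q(q-1)$ onwards has the form $\alpha q+\beta(q+1)$, and
$a_i+m_iq(q-1)\leq m_iq^2\leq4u^{66}P\leq T$. Therefore
\begin{equation}\label{e:delay}
D_i\cap[T,\infty)\subseteq W_i\subseteq D_i.
\end{equation}

The set that encodes our data is
\begin{equation}\label{e:L}
L=W_1\cup\dots\cup W_k\cup(H\cap\N)\cup[T,\infty).
\end{equation}
Since $h$ is a constant, $T=O(u^{277})$. The primes can be found, and
$L\cap[0,T]$ can be listed, in time polynomial in $u$. For
$Y\subseteq\{1,\dots,r\}$ denote
\[
E_Y=D_1\cup\dots\cup D_k\cup H\cup\bigcup_{j\in Y}O_j.
\]

\begin{proposition}\label{p:upper}
For every $Y$ there is a set $M\subseteq\N$ with
$\dim M\leq(|Y|+\frac12)P$, which agrees with $L$ on $[0,T)$ and with $E_Y$ on
$[T,\infty)$.
\end{proposition}

\begin{proof}
Let $M$ be the union of all $W_i$, all $H_{jl}\cap\N$, and the sets
$O_j\cap\N$ with $j\in Y$. The two agreements follow from \eqref{e:mask} and
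\eqref{e:delay}.

A periodic set is accepted by a cycle whose length is the period. By
\eqref{e:P}, the optional classes need at most
$|Y|P+2hrP/u\leq|Y|P+P/50$ nodes. Each mask has period
$p_lP_j/\pi_{jl}\leq4P/u^2$, so the masks need at most $P/u$ nodes in total.

For $W_i$ we use a stretched form of Wielandt's digraph \cite{Wi}. Take the
path $0\to1\to\dots\to m_i(q+1)-1$, and add edges to $0$ from the nodes
$m_iq-1$ and $m_i(q+1)-1$. With initial node $0$ and final node $a_i$, this
accepts $W_i$. These digraphs have at most
$u^{21}(q+1)\leq3u^{49}\sqrt P\leq P/u$ nodes in total, because
$\sqrt P\geq u^{105}$. Adding the three bounds proves the claim.
\end{proof}

\section{Arithmetic progressions}\label{s:prog}

In this section we prove that no realization does essentially better than
those of Proposition~\ref{p:upper}. We associate an arithmetic progression
with every long run, and then determine which progressions fit into $L$.

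Theorem~\ref{t:csr} also gives progressions, but they start after a time
quadratic in the dimension, when $L$ has no gaps left. The next lemma gives
progressions that start much earlier.

\begin{lemma}\label{l:pump}
Let $Q$ be a product of fewer than $u$ distinct primes, each at least $u$. Let
a Boolean realization of dimension $N$ accept $M$, and let $t\in M$ with
$t\geq N$. Then there are integers $0\leq x<N$ and $1\leq\delta\leq2u^2N$ such
that
\begin{itemize}
\item[1.] $x+\delta\N\subseteq M$;
\item[2.] $t\in x+\delta\Z+Q\Z$;
\item[3.] $\gcd(\delta,Q)$ divides the cyclicity of a nontrivial component.
\end{itemize}
\end{lemma}

\begin{proof}
Take a run of length $t$, and delete closed subwalks until a run $R$ without
repeated nodes is left. Put $x=|R|<N$. A deletion does not change the set of
components visited, so each deleted walk lies in a component that meets $R$.
At least one walk was deleted, since $t\geq N$.

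Let $\Lambda$ be the set of those numbers in $[1,2N]$ that are lengths of
closed walks through a node of $R$. It is nonempty; put $g=\gcd\Lambda$.
Consider a component containing a node $v$ of $R$. For a node $i$ in it, let
$d(i)$ be the distance from $v$ to $i$, and $d'(i)$ the distance from $i$ to
$v$. For each edge $(i,j)$ of the component, both $d(i)+1+d'(j)$ and
$d(j)+d'(j)$ lie in $\Lambda\cup\{0\}$. Hence $d(j)\equiv d(i)+1\pmod g$. It
follows that $g$ divides the length of every closed walk in the component.
Thus $g$ divides $t-x$, and it divides the cyclicity of a nontrivial
component.

Fix $\ell_0\in\Lambda$. For each prime $p$ that divides $Q$ but not $g$,
choose $\ell_p\in\Lambda$ not divisible by $p$. Consider the numbers
\[
\delta=\ell_0+\sum_p\alpha_p\ell_p,\qquad\alpha_p\in\{0,\dots,u-1\}.
\]
They all lie in $[1,2u^2N]$. They all satisfy 1., since the corresponding
closed walks can be inserted into $R$. When the other coefficients are fixed,
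at most one value of $\alpha_p$ makes $\delta$ divisible by $p$. There are
fewer than $u$ primes $p$, so for some choice of coefficients none of them
divides $\delta$. For this choice $\gcd(\delta,Q)$ divides $g$, which gives
2.\ and 3.
\end{proof}

We return to the notation of Section~\ref{s:delay}, and put $J=u^{13}$ and
$U=u^{17}P$. Note that $U<T$.

\begin{lemma}\label{l:prog}
Let $x\geq0$ and $\delta\geq1$ be integers with $x+J\delta\leq U$. If the
terms $t_\nu=x+\nu\delta$ belong to $L$ for all $0\leq\nu<J$, then
$x+\delta\Z$ is contained in one of the sets $D_i$, $O_j$, $H_{jl}$.
\end{lemma}

\begin{proof}
Suppose that $X=x+\delta\Z$ is contained in none of these sets. We shall find
a term outside $L$.

First consider any residue class that does not contain $X$ and whose modulus
is a product of large primes. The integers $\nu$ for which $x+\nu\delta$ lies
in it form either the empty set or a class modulo a divisor of that modulus.
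This divisor exceeds $1$, so it is at least $u^3$. Hence
\begin{equation}\label{e:few}
\text{such a class contains at most $J/u^3=u^{10}$ of the $J$ terms.}
\end{equation}

\emph{The delayed classes.} We claim that their union contains at most
$u^{11}$ terms. This is clear if each $W_i$ contains at most one. Otherwise,
let $W_i$ contain $t_{\nu_1}$ and $t_{\nu_2}$ with $\nu_1\neq\nu_2$. Suppose
that a term $t_{\nu_3}$ lies in $W_{i'}$ for some $i'\neq i$.

An element of $W_i\cap[0,U]$ is congruent modulo $q$ to $a_i+m_i\beta$, where
$0\leq m_i\beta\leq U/q$. The same holds for $W_{i'}$. Substituting this into
\[
(\nu_2-\nu_1)t_{\nu_3}=(\nu_2-\nu_3)t_{\nu_1}+(\nu_3-\nu_1)t_{\nu_2},
\]
we obtain
\[
(\nu_2-\nu_1)(a_{i'}-a_i)\equiv e\pmod q,\qquad
|e|\leq\frac{3JU}{q}=\frac{3u^5P}{\sigma}\leq\frac{3\sigma}{u}<\sigma.
\]
On the other hand, the choice of the numbers $a_i$ gives
\[
\sigma<|(\nu_2-\nu_1)(a_{i'}-a_i)|<2kJ\sigma\leq2u^{24}\sigma<q-\sigma,
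\]
a contradiction. So $W_i$ is the only delayed class that contains a term.
Since $W_i\subseteq D_i$, the claim follows from \eqref{e:few}.

\emph{The masks.} By \eqref{e:few}, the classes $G_{jl}$ that do not contain
$X$ have at most $rhu^{10}\leq u^{11}$ terms in their union. Further, at most
one class $G_{jl}$ contains $X$. Indeed, $G_{jl}\cap G_{jl'}=O_j$ for
$l\neq l'$, and $O_j$ does not contain $X$. For $j\neq j'$, the moduli of
$G_{jl}$ and $G_{j'l'}$ are coprime, and their product is at least
$(P/(2u^3))^2>u^4P\geq\delta$, so they cannot both divide $\delta$.

Suppose that $X\subseteq G_{jl}$. As $X\not\subseteq H_{jl}$, some element of
$X$ is congruent to $\xi$ modulo $p_l$. Then the same is true of at least one
among any $p_l$ consecutive terms. So at least
$\lfloor J/p_l\rfloor\geq u^{12}/3$ terms lie outside $H_{jl}$.

Whether or not such a class $G_{jl}$ exists, at least $u^{12}/3-2u^{11}>0$
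terms lie in no delayed class and in no mask. They are smaller than $T$, so
they do not belong to $L$.
\end{proof}

Let $I$ be either $[T,\infty)$ or a finite interval $[T,T']$.

\begin{theorem}[Dimension gap]\label{t:gap}
Let $K$ be an integer with $0\leq K\leq r$.
\begin{itemize}
\item[1.] If $I\subseteq E_Y$ for some $Y$ with $|Y|\leq K$, then some set $M$
with $\dim M\leq(K+\frac12)P$ agrees with $L$ on $[0,T)\cup I$.
\item[2.] Otherwise, every set $M$ that agrees with $L$ on $[0,T)\cup I$ has
$\dim M\geq(K+1)P$.
\end{itemize}
\end{theorem}

\begin{proof}
1.: This follows from Proposition~\ref{p:upper}.

2.: Suppose that such a set $M$ is accepted by a Boolean realization of
dimension $N<(K+1)P\leq uP$. Let $Y$ consist of those $j$ for which $P_j$
divides the cyclicity of a nontrivial component. Such a component has at least
$P$ nodes. Different $j$ require different components, because the $P_j$ are
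pairwise coprime and $P^2>N$. Hence $|Y|\leq K$. We obtain a contradiction by
showing that $I\subseteq E_Y$.

Let $t\in I$. Then $t\in M$ and $t\geq N$. Apply Lemma~\ref{l:pump}, with $Q$
the product of all small and all large primes. We have
\[
x+J\delta\leq uP+2u^{16}P\leq U,
\]
and the first $J$ elements of $x+\delta\N$ lie in $M\cap[0,T)\subseteq L$. By
Lemma~\ref{l:prog}, one of the sets $D_i$, $O_j$, $H_{jl}$ contains
$x+\delta\Z$. This set is invariant under translation by $Q$, so it contains
$t$ by Lemma~\ref{l:pump}, part 2. If it is $D_i$ or $H_{jl}$, then
$t\in E_Y$. If it is $O_j$, then $P_j$ divides $\gcd(\delta,Q)$. In that case
$j\in Y$ by Lemma~\ref{l:pump}, part 3, and again $t\in E_Y$.
\end{proof}

\section{Computational complexity}\label{s:comp}

Let $\K$ be one of $\Q_{\max}$, $\Z_{\max}$ and $\B$. In each of the following
problems the input contains a number $N$, and we ask whether there is a
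realization over $\K$ of dimension at most $N$.
\begin{itemize}
\item[(P1)] The sequence is given by a realization over $\K$.
\item[(P2)] The sequence is given by a list $s_0,\dots,s_T\in\K$, and
$s_t=s_T$ for $t\geq T$.
\item[(P3)] Only a finite list of first terms is prescribed, and the later
terms are free.
\end{itemize}
The sequence in (P2) is realized by a path with $T+1$ nodes and a loop at the
last one, with zero edge weights and final weights $s_0,\dots,s_T$. Thus (P2)
reduces to (P1).

Let $\psi$ be a Boolean formula with distinguished variables $z_1,\dots,z_r$,
and possibly other variables. We say that $Y\subseteq\{1,\dots,r\}$
\emph{forces} $\psi$ if $\psi$ is satisfied by every assignment in which $z_j$
is true for all $j\in Y$. A \emph{3-DNF} is a disjunction of terms, each a
conjunction of one, two or three literals. We need the following variant of
the implicant problems studied by Umans \cite{Um}.

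\begin{lemma}\label{l:force}
Given a 3-DNF $\psi$ and $K\leq r$, it is $\Sig$-hard to decide whether some
$Y$ with $|Y|\leq K$ forces $\psi$.
\end{lemma}

\begin{proof}
Deciding the truth of $\exists x_1\dots x_K\,\forall y\ \phi(x,y)$, with
$\phi$ a 3-DNF, is $\Sig$-complete \cite{St}. Put $r=2K$. Obtain $\phi^+$ from
$\phi$ by replacing the literals $x_i$ and $\neg x_i$ by $z_i$ and $z_{K+i}$
respectively. Let
\[
\Psi=\phi^+\wedge\bigwedge_{i=1}^K(z_i\vee z_{K+i}).
\]
This formula is monotone in $z$. So $Y$ forces $\Psi$ if and only if $\Psi$
holds for all $y$ when $z$ is the characteristic vector of $Y$. For
$|Y|\leq K$, this means that $Y$ contains exactly one element of each pair
$\{i,K+i\}$, and that the corresponding $x$ satisfies $\forall y\,\phi(x,y)$.

Introducing a new variable for each connective, as in Tseitin \cite{Ts}, we
obtain in polynomial time a 3-CNF $\chi(z,y,v)$ such that
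$\exists v\,\chi$ is equivalent to $\neg\Psi$. Then $\psi=\neg\chi$ is a
3-DNF, and it is forced by the same sets as $\Psi$.
\end{proof}

\begin{theorem}[Minimal realization]\label{t:main}
Problems (P1) and (P2) are $\Sig$-complete over each of $\Q_{\max}$,
$\Z_{\max}$ and $\B$. Over $\Q_{\max}$ and $\Z_{\max}$ this remains true for
sequences with values in $\{-1,0\}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} It suffices to treat (P1). If $N$ is at least the given
dimension, the answer is yes. Otherwise we guess a realization of dimension at
most $N$ and of polynomial bit size. This loses nothing, by
Theorem~\ref{t:small} for $\Q_{\max}$ and $\Z_{\max}$, and trivially for $\B$.
By Corollary~\ref{c:eq}, correctness of the guess is a coNP condition.

\emph{Lower bound.} We reduce the problem of Lemma~\ref{l:force} to (P2).
Introduce new variables $z_{jl}$ for $1\leq j\leq r$ and $1\leq l\leq h$, and
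put
\[
\psi'=\psi\vee\bigvee_{j,l}(\neg z_j\wedge z_{jl}).
\]
Let $u=\max(u_0,100hn)$, where $n$ is the number of variables of $\psi'$ plus
its number of terms. Assign distinct large primes to the variables, and let
$\pi_{jl}$ be the prime of $z_{jl}$. This gives the data (a) of
Section~\ref{s:delay}.

In the manner of Stockmeyer and Meyer \cite{SM}, let an integer $t$ encode the
assignment in which a variable is true exactly when its prime does not divide
$t$. The integers that satisfy a given term of $\psi'$ form at most $8u^9$
residue classes modulo the product of the primes of that term. We take all
these classes, for all terms, as the data (b). Their number is at most
$8u^{10}\leq u^{11}$. Thus $t$ lies in a mandatory class if and only if it
satisfies $\psi'$. Also, $t\in O_j$ if and only if $z_{j1},\dots,z_{jh}$ are
all false. We claim that
\begin{equation}\label{e:force}
Y\text{ forces }\psi\quad\Longleftrightarrow\quad[T,\infty)\subseteq E_Y.
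\end{equation}

Let $Y$ force $\psi$, and let $t$ lie in no mandatory class. Then $\psi$ is
false, so $z_j$ is false for some $j\in Y$. The terms $\neg z_j\wedge z_{jl}$
are false as well. Hence all $z_{jl}$ are false, and $t\in O_j\subseteq E_Y$.

Conversely, suppose that some assignment falsifies $\psi$ and makes $z_j$ true
for all $j\in Y$. Giving each $z_{jl}$ the value of $z_j$, we falsify $\psi'$.
By the Chinese remainder theorem, this assignment is encoded by some $t\geq T$
with $t\equiv\xi\pmod{p_1\cdots p_h}$. This $t$ lies in no mandatory class and
in no $O_j$ with $j\in Y$. By \eqref{e:mask} it is not in $H$. So
$t\notin E_Y$, and \eqref{e:force} follows.

Put $N=(K+1)P-1$. By \eqref{e:force} and Theorem~\ref{t:gap} with
$I=[T,\infty)$, we have $\dim L\leq N$ if and only if some $Y$ with
$|Y|\leq K$ forces $\psi$. Let $s_t=0$ for $t\in L$, and let the other terms
be all $-\infty$ or, if $\K\neq\B$, all $-1$. By Proposition~\ref{p:bool}, the
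least dimension of a realization of $s$ is $\dim L$ in both cases. The list
$s_0,\dots,s_T$ can be computed in polynomial time.
\end{proof}

In particular, a minimal realization can be found by exhaustive search in
polynomial space, and hence in time $2^{n^{O(1)}}$ for an input of length $n$.

\begin{corollary}\label{c:nfa}
Given a one-letter DFA or NFA and a number $N$, it is $\Sig$-complete to
decide whether there is an equivalent NFA with at most $N$ states. This holds
even for a DFA with a cofinite language, and whether or not several initial
states are allowed.
\end{corollary}

\begin{proof}
The upper bound is proved as above. The set \eqref{e:L} is accepted by a DFA
with $T+1$ states. Requiring a single initial state costs at most one extra
state, and $(K+\frac12)P+1\leq(K+1)P-1$, so the same reduction applies.
\end{proof}

Thus the NP bound of \cite{JMR} for purely periodic languages does not extend
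to all one-letter languages, unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{corollary}\label{c:approx}
Unless $\mathrm{P}=\mathrm{NP}$, the minimal dimension in (P2) cannot be
approximated in polynomial time within the factor $T^{1/300}$.
\end{corollary}

\begin{proof}
It is coNP-complete to decide whether a 3-DNF $\psi$ is a tautology. Let $r$
be the length of $\psi$, and take distinguished variables $z_1,\dots,z_r$ that
do not occur in it. Construct $L$ as in the proof of Theorem~\ref{t:main}. If
$\psi$ is a tautology, then $\emptyset$ forces it, and Theorem~\ref{t:gap}
with $K=0$ gives $\dim L\leq P/2$. Otherwise no set forces it, and the same
theorem with $K=r$ gives $\dim L\geq(r+1)P$. Here $u=O(r)$, so $T=O(r^{277})$
and $T^{1/300}<r$ for large $r$. An approximation within this factor would
distinguish the two cases.
\end{proof}

When only finitely many terms are prescribed, the problem drops by one level.

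\begin{theorem}[Partial realization]\label{t:partial}
Problem (P3) is NP-complete over each of $\Q_{\max}$, $\Z_{\max}$ and $\B$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We may assume that $N$ is less than the length of the
list, and that denominators have been cleared. Given a realization that fits
the list, write down \eqref{e:s1} and \eqref{e:s2} for the prescribed indices
only. Every solution of this system also fits the list. By
Proposition~\ref{p:lp} there is one of polynomial bit size, and it can be
checked in polynomial time. Over $\B$ no size bound is needed.

\emph{Lower bound.} We reduce from the NP-complete problem \cite{Ka} of
deciding whether a graph has a vertex cover of size at most $K$. Let the
vertices be $1,\dots,r$, let $F\neq\emptyset$ be the set of edges, and let
$K\leq r$. Put $u=\max(u_0,100h(r+|F|))$. Choose the data (a) arbitrarily,
which fixes $P$, $T$, $\xi$ and $H$. Let $I=[T,P^3]$.

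For an edge $e=\{j,j'\}$, choose $v_e\in[1,p_1\cdots p_h]$ such that
\[
t_e:=v_eP_jP_{j'}\equiv\xi\pmod{p_1\cdots p_h}.
\]
Since $v_e\leq(2u)^h<P/4$, we have $T\leq P^2\leq t_e<P^3$. For the same
reason, $O_j$ and $O_{j'}$ are the only optional classes containing $t_e$. By
\eqref{e:mask}, $t_e\notin H$.

Choose $4h|F|$ further large primes. As the data (b), take all residue classes
modulo one of these primes that contain none of the numbers $t_e$. There are
at most $2u^4$ such classes. Let $t\in I$ lie in none of them. Then, modulo
each chosen prime, $t$ is congruent to some $t_e$. One edge $e$ occurs for at
least $4h$ primes. Their product is at least $u^{12h}>P^3$, so $t=t_e$.

Thus the elements of $I$ outside the mandatory classes are exactly the numbers
$t_e$. Consequently $I\subseteq E_Y$ if and only if $Y$ is a vertex cover. For
$0\leq t\leq P^3$, prescribe $s_t=0$ if $t\in L$ and $s_t=-\infty$ otherwise.
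This list has polynomial length. By Theorem~\ref{t:gap} and
Proposition~\ref{p:bool}, part 1, it has a realization of dimension at most
$(K+1)P-1$ if and only if there is a vertex cover of size at most $K$.
\end{proof}

\section{Examples}\label{s:ex}

The following examples show the three devices used above. Their parameters are
far smaller than those required in Section~\ref{s:delay}.

\emph{Example 1.} Let $s_t=0$ for all $t$. For $M\geq0$, the triple
\[
c=\begin{pmatrix}0&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&-\infty\\-\infty&1\end{pmatrix},\qquad
b=\begin{pmatrix}0\\-M\end{pmatrix}
\]
realizes $\max(0,t-M)$, which agrees with $s$ exactly for $t\leq M$; compare
the similar example in \cite{BGP}. So it passes any fixed finite test once $M$
is large. It is excluded by \eqref{e:s3}, since $\rho(t)=0$ while the loop at
the second node has weight $1$.

\emph{Example 2.} Delaying the class $2\Z$ with $a_1=0$ and $q=3$ gives
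\[
W_1=\{6\alpha+8\beta\colon\alpha,\beta\in\N\}=\{0,6,8,12,14,16,\dots\}.
\]
It is accepted by a digraph with $8$ nodes and two cycles, of lengths $6$ and
$8$. The single CSR term describes the whole class $2\Z$, but the elements
$2$, $4$ and $10$ are missing from $W_1$.

\emph{Example 3.} Take $r=1$, $h=2$, $\pi_{11}=11$, $\pi_{12}=13$, $p_1=2$,
$p_2=3$ and $T=715$. The elements of $O_1=143\Z$ in $[0,T)$ are $0$, $143$,
$286$, $429$ and $572$. Their residues modulo $6$ are $0,5,4,3,2$, so $\xi=1$.
The masks are
\[
H_{11}=26\Z,\qquad H_{12}=33\Z\cup(11+33\Z).
\]
They need $26+33=59$ nodes and contain all five elements, but they miss the
next element $715$ of $O_1$. Thus adding a cycle of length $143$ changes the
accepted set only from $T$ onwards.

\end{document}
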